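\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of strong Banach property $(T)$]
{A short proof of strong Banach property $(T)$ for $\mathrm{SL}_3(\mathbb R)$}
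\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao recently showed that $\SL_3(\R)$ has strong Banach property~$(T)$
with respect to every class of Banach spaces of type $>1$, by proving a
H\"older estimate for vector-valued spherical averages. We give a short
and elementary proof of this estimate, with an explicit exponent. It
consists of an induction on the type inequality, one Taylor expansion,
and a Littlewood--Paley decomposition for a single group of rotations.
Bourgain's Hausdorff--Young theorem, Schur multipliers and anisotropic
coverings are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Strong property~$(T)$, introduced by Lafforgue \cite{Laf08}, asks that
the projection onto the invariant vectors be a norm limit of averaging
operators, even in representations whose norms grow at a small
exponential rate. Its Banach space version yields fixed-point theorems
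of the kind studied by Bader, Furman, Gelander, and Monod \cite{BFGM},
as well as expanders with strong nonembeddability properties. Over
non-Archimedean local fields, Lafforgue \cite{Laf09} and Liao
\cite{Liao14} obtained it for higher-rank simple groups and all Banach
spaces of nontrivial type.

Lafforgue asked whether the same is true for $\SL_3(\R)$
\cite[Introduction, question~(b)]{Laf09}. Positive answers under further
conditions on the Banach space were given in \cite{dlS16}, and extended
to other real groups and to lattices in \cite{dLdlS15,dLMdlS,dlS19}. For
isometric actions on uniformly convex spaces, rigidity was established
by Oppenheim \cite{Opp} and by de Laat and de la Salle \cite{dLdlS23}.
The question itself was settled by Yao \cite{Yao}. The purpose of this
paper is to give a simpler proof of Yao's theorem. We use the definition
of \cite[Definition~1.1]{dlS16}. All Banach spaces are complex, and all
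representations are strongly continuous.

\begin{definition}\label{def:strongT}
A locally compact group $G$ has \emph{strong Banach property $(T)$} with
respect to a class $\mathcal E$ of Banach spaces if each length function
$\ell$ on $G$ admits compactly supported symmetric Borel measures $m_n$
as follows. For each $E\in\mathcal E$ there is $t>0$ such that, whenever
$\pi$ is a representation of $G$ on $E$ with
$\sup_g e^{-t\ell(g)}\|\pi(g)\|<\infty$, the operators
$\pi(m_n)=\int\pi(g)\,dm_n(g)$ converge in norm to a projection onto the
space of $\pi(G)$-invariant vectors.
\end{definition}

A class has \emph{type $>1$} if its members have Rademacher type $p$
with constant at most $T$, for some common $p>1$ and $T<\infty$
(Definition~\ref{def:type}).

\begin{theorem}[Yao {\cite[Theorem~1.2]{Yao}}]\label{thm:main}
Let $\mathcal E$ be a class of type $>1$. Then $\SL_3(\R)$ has strong
Banach property~$(T)$ with respect to $\mathcal E$. For each length
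function, one exponent $t$ serves for all $E\in\mathcal E$.
\end{theorem}

\begin{corollary}[Yao {\cite[Corollary~1.3]{Yao}}]\label{cor:lattice}
The conclusions of Theorem~\ref{thm:main} also hold for every lattice in
$\SL_3(\R)$.
\end{corollary}

Let $T_\delta$ average a function on $S^2$ over the circles
$\{z':\langle z,z'\rangle=\delta\}$. Lafforgue and de la Salle
\cite{dlS16,dlS19} reduced both statements to an estimate of the form
\begin{equation}\label{eq:goal}
\|(T_\delta-T_0)\otimes\Id_E\|\le C|\delta|^\alpha
\qquad(E\in\mathcal E,\ |\delta|\le1),
\end{equation}
and this estimate was the open part of the problem. Like Yao, we quote
the reduction. We prove \eqref{eq:goal} from the definition of type.

Yao treats $T_\delta$ as an instance of a general integral operator with
rotational curvature. An anisotropic covering of $S^2\times S^2$, with
adapted coordinates and a partition of unity, reduces it to a model with
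bilinear phase. The model is factored through finite Fourier transforms,
whose norms decay by Bourgain's theorem \cite{Bourgain}, and the
remaining factors are handled as operator-valued Schur multipliers. Two
observations let us dispense with these tools.

The first is that two points of $S^2$ at latitudes $x$ and $y$ have
inner product $\delta$ when their longitudes differ by an explicit angle
$\Phi_\delta(x,y)$. Hence $T_\delta$ factors \emph{exactly} through an
operator in one variable,
\[
f\longmapsto\E_x\,W(\Phi_\delta(x,y))f(x),
\]
where $W$ is the group of rotations about the polar axis. Since
$\partial_x\partial_y\Phi_\delta$ is close to $1$ near the equator, one
Taylor expansion replaces the covering argument.

The second is that, for the bilinear phase $xy$, we are free to let $x$
and $y$ range over very sparse Cantor-like sets. We choose their digits
so that, at each scale, the oscillation is within $1/4$ of a family of
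independent signs. The type inequality bounds the signed sum by $1/4$,
the triangle inequality bounds the error by $1/4$, and every scale gains
a factor $1/2$.

Several ingredients come from earlier work. Gaining a fixed factor for
each pair of digits is Lafforgue's fast Fourier transform argument
\cite{Laf09} (see also \cite{LiaoFFT}). Related decompositions into
scales appear for the Heisenberg group in \cite{Opp,dLdlS23}. From
\cite{Yao} we keep the passage to narrow frequency bands, the reduction
to a bilinear phase, the treatment of cross terms as isometries, and the
final summation over frequencies. That lacunary characters imitate
independent signs is a classical fact about Sidon sets.
Proposition~\ref{prop:curved} is a vector-valued relative of
H\"ormander's oscillatory integral estimate \cite{Hormander}, with a much
smaller exponent. We do not reprove Yao's general theorem on rotational
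curvature, which our argument does not require.

Section~\ref{sec:prelim} fixes notation and states the criterion of
Lafforgue and de la Salle. Sections~\ref{sec:flat} and~\ref{sec:curved}
treat bilinear and curved phases, respectively. We obtain
\eqref{eq:goal} in Section~\ref{sec:sphere}, and deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice} in
Section~\ref{sec:strongT}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps_1,\eps_2,\dots$ are independent uniform signs.

\begin{definition}\label{def:type}
A Banach space $E$ has \emph{Rademacher type} $p\in[1,2]$ with constant
$T$ if
$(\E\|\sum_j\eps_jv_j\|^2)^{1/2}\le T(\sum_j\|v_j\|^p)^{1/p}$
for all finite families $(v_j)$ in $E$.
\end{definition}

We use type only through the following inequality in a Banach space $X$,
for a single integer $m\ge1$:
\begin{equation}\label{eq:B}
\E\Bigl\|\frac1m\sum_{j=1}^m\eps_jv_j\Bigr\|^2
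\le\frac1{16}\cdot\frac1m\sum_{j=1}^m\|v_j\|^2
\qquad(v_1,\dots,v_m\in X).
\tag{$\mathrm B_m$}
\end{equation}

\begin{lemma}\label{lem:type}
If $E$ has type $p>1$ with constant $T$ and $m\ge(4T)^{p/(p-1)}$, then
$L^2(\Omega;E)$ satisfies \eqref{eq:B} for every measure space $\Omega$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $E$ satisfies \eqref{eq:B} with
$T^2m^{2/p-2}\le1/16$ in place of $1/16$. Integrate over $\Omega$.
\end{proof}

Let $K=\SO(3)$ and let $U\subset K$ be the stabilizer of $e_1$. For an
isometric representation $\sigma$ of $K$, put $P=\int_U\sigma(u)\,du$.
The double coset $UkU$ is determined by $\langle ke_1,e_1\rangle$, so
\begin{equation}\label{eq:Tdelta}
T_\delta^\sigma=P\sigma(k)P,\qquad
\text{where }\langle ke_1,e_1\rangle=\delta\in[-1,1],
\end{equation}
is a well-defined contraction. Let $\lambda_E$ be the left regular
representation of $K$ on $L^2(K;E)$. The map sending $f$ to
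$k\mapsto f(k^{-1}e_1)$ embeds $L^2(S^2;E)$ isometrically into
$L^2(K;E)$, both measures being normalized. It identifies
$T_\delta\otimes\Id_E$ with a restriction of $T_\delta^{\lambda_E}$.

For $g\in\SL_3(\R)$, write
$\ell_0(g)=\max\{\log\|g\|,\log\|g^{-1}\|\}$.

\begin{theorem}[Lafforgue--de la Salle {\cite[Theorem~4.1]{dlS16}}]
\label{thm:criterion}
Given $C>0$ and $\alpha\in(0,1/2]$, there is $t_0>0$ with the following
property. Suppose that
$\|T_\delta^{\lambda_E}-T_0^{\lambda_E}\|\le C|\delta|^\alpha$ for all
$\delta\in[-1,1]$, and that $\pi$ is a representation of $\SL_3(\R)$ on
$E$ with $\sup_ge^{-t_0\ell_0(g)}\|\pi(g)\|<\infty$. Then, as
$g\to\infty$, the operator $\iint_{K\times K}\pi(kgk')\,dk\,dk'$
converges in norm to a projection onto the invariant vectors.
\end{theorem}

In Sections~\ref{sec:flat}--\ref{sec:sphere} we fix $m$, assume that $X$
satisfies \eqref{eq:B}, and set
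\[
A=64^{m+1},\qquad \theta=\frac1{24A},\qquad \gamma=\frac1{30(m+1)}.
\]

\section{A model estimate via the type inequality}\label{sec:flat}

For $1\le j\le m$ and $\eps\in\{\pm1\}^m$, put
\[
a_j=64^{-j},\qquad b_\eps=\pi\sum_{k:\,\eps_k=-1}64^k,
\qquad\text{so that}\quad 0\le b_\eps\le\frac{\pi A}{63}\le A-1.
\]

\begin{lemma}\label{lem:signs}
If $a_j\le x\le a_j+1/A$, then $|e^{ixb_\eps}-\eps_j|\le1/8$.
\end{lemma}

\begin{proof}
In $a_jb_\eps=\pi\sum_{k:\,\eps_k=-1}64^{k-j}$, the terms with $k>j$ lie
in $2\pi\Z$, and those with $k<j$ add up to at most $\pi/63$. The term
$k=j$ equals $\pi$ and is present exactly when $\eps_j=-1$. Finally,
$(x-a_j)b_\eps\le\pi/63$ and $2\pi/63<1/8$.
\end{proof}

Define random variables by $x_0=y_0=0$ and
\[
x_N=a_j+x_{N-1}/A,\qquad y_N=b_\eps+Ay_{N-1},
\]
where $j$ and $\eps$ are uniformly distributed and $j,\eps,x_{N-1},y_{N-1}$
are independent. Then $x_N$ and $y_N$ are independent, take finitely
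many values, and satisfy $0\le x_N\le1$ and $0\le y_N\le A^N-1$.

\begin{proposition}\label{prop:flat}
Let $V$ be an isometric representation of $\R$ on $X$ such that
$\|V(t)-e^{it}\Id\|\le1/8$ for $0\le t\le A$. For a bounded function
$f:[0,1]\to X$ and $y\in\R$, set $(S_Nf)(y)=\E\,V(x_Ny)f(x_N)$. Then
\[
\bigl(\E\|(S_Nf)(y_N)\|^2\bigr)^{1/2}\le2^{-N}\|f\|_\infty
\qquad(N\ge0).
\]
\end{proposition}

\begin{proof}
We argue by induction, the case $N=0$ being trivial. Let
$\|f\|_\infty\le1$. For $x\in[0,1]$, put
\[
f_j(x)=f(a_j+x/A),\qquad
g_{j,\eps}(x)=\bigl[V\bigl((a_j+x/A)b_\eps\bigr)-\eps_j\Id\bigr]f_j(x).
\]
The hypothesis on $V$ and Lemma~\ref{lem:signs} give
$\|g_{j,\eps}\|_\infty\le1/4$. Since
\[
(a_j+x/A)(b_\eps+Ay)=Aa_jy+xy+(a_j+x/A)b_\eps,
\]
we have
\[
(S_Nf)(b_\eps+Ay)
=\frac1m\sum_{j=1}^m\eps_j\,V(Aa_jy)(S_{N-1}f_j)(y)
+\frac1m\sum_{j=1}^mV(Aa_jy)(S_{N-1}g_{j,\eps})(y).
\]
Take $y=y_{N-1}$ and compute $L^2$ norms in $(\eps,y)$, recalling that
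each $V(Aa_jy)$ is an isometry. In the first sum, the vectors
multiplying the signs do not depend on $\eps$. By \eqref{eq:B} for fixed
$y$ and the induction hypothesis, this sum has norm at most
\[
\frac14\Bigl(\frac1m\sum_{j=1}^m
\E\|(S_{N-1}f_j)(y_{N-1})\|^2\Bigr)^{1/2}\le\frac14\,2^{-(N-1)}.
\]
By the triangle inequality and the induction hypothesis for fixed
$\eps$, the second sum also has norm at most $\frac14\,2^{-(N-1)}$. The
two bounds add up to $2^{-N}$.
\end{proof}

\section{Integral operators with curved phases}\label{sec:curved}

Fix $r,B>0$ and let $J=[-2r,2r]$. We write $\E_x$ and $\E_y$ for averages
over the smaller interval $[-r,r]$, and $\|F\|_1=\E_y\|F(y)\|$. Call a
real function $\Phi\in C^3(J^2)$ \emph{admissible} if its third
derivatives are bounded by $B$ and
\[
|\partial_x\partial_y\Phi-1|\le\theta\quad\text{on }J^2.
\]
For an isometric representation $V$ of $\R$ on $X$ and continuous
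functions $\Phi:J^2\to\R$ and $f:J\to X$, define
\[
(\cK^V_\Phi f)(y)=\E_x\,V(\Phi(x,y))f(x).
\]
In this section, constants $C$ depend only on $m$, $r$ and $B$.

\subsection{Decay in a narrow frequency band}

\begin{proposition}\label{prop:curved}
Suppose that $\Phi$ is admissible and that
\begin{equation}\label{eq:narrow}
\|V(t)-e^{it}\Id\|\le\theta|t|\qquad(t\in\R).
\end{equation}
Then $\|\cK^V_{M\Phi}f\|_1\le C|M|^{-\gamma}\|f\|_\infty$ for every real
$M$ with $|M|\ge1$.
\end{proposition}

\begin{proof}
Let $\|f\|_\infty\le1$ and $h=|M|^{-2/5}$. We may assume $h\le r$, since
otherwise the trivial bound $1\le h/r$ suffices. Choose $N\ge0$ with
$A^N\le|M|^{1/5}<A^{N+1}$, and set
\[
u=hx_N,\qquad v=\frac{y_N}{Mh}.
\]
Then $|u|,|v|\le h$, $Muv=x_Ny_N$, and $2^{-N}\le2|M|^{-\gamma}$.

Translating a function bounded by $1$ by at most $h$ changes its average
over $[-r,r]$ by at most $h/r$. Applying this in $y$ and then in $x$, we
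obtain
\begin{equation}\label{eq:shift}
\|\cK^V_{M\Phi}f\|_1\le\frac{2h}r+
\E_x\E_y\,\E_v\bigl\|\E_u\,V\bigl(M\Phi(x+u,y+v)\bigr)f(x+u)\bigr\|.
\end{equation}
Fix $x,y\in[-r,r]$ and let $\kappa=\partial_x\partial_y\Phi(x,y)$.
Integrating $\partial_x\partial_y\Phi$ over the rectangle with opposite
corners $(x,y)$ and $(x+u,y+v)$ gives
\[
\Phi(x+u,y+v)=\bigl[\Phi(x,y+v)-\Phi(x,y)\bigr]+\kappa uv+\Phi(x+u,y)+R,
\qquad|R|\le2Bh^3.
\]
By \eqref{eq:narrow}, $\|V(t)-\Id\|\le2|t|$, so dropping $R$ in
\eqref{eq:shift} costs at most $4B|M|h^3=4B|M|^{-1/5}$. The term in
brackets contributes an isometry independent of $u$, which does not
affect the norm. What remains of the inner expression in
\eqref{eq:shift} is
\[
\E_{y_N}\bigl\|\E_{x_N}V(\kappa x_Ny_N)\tilde f(x_N)\bigr\|,
\qquad
\tilde f(s)=V\bigl(M\Phi(x+hs,y)\bigr)f(x+hs).
\]
For $0\le t\le A$ we have
$\|V(\kappa t)-e^{it}\Id\|\le\theta\kappa t+|\kappa-1|t\le3\theta A=1/8$.
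Thus Proposition~\ref{prop:flat} applies to $t\mapsto V(\kappa t)$ and
bounds this expression by $2^{-N}$. Altogether,
\[
\|\cK^V_{M\Phi}f\|_1\le\frac{2h}r+4B|M|^{-1/5}+2^{-N}
\le C|M|^{-\gamma}.\qedhere
\]
\end{proof}

\subsection{H\"older dependence on the phase}

Now let $W$ be an arbitrary isometric representation of $\R$ on $X$.
Write each $\varphi\in C_c^\infty(\R)$ as
$\varphi(\xi)=\int\hat\varphi(s)e^{is\xi}\,ds$, and for $M\ne0$ define
\[
\varphi[M]=\int_\R\hat\varphi(s)W(s/M)\,ds.
\]
Formally, $W(t)=e^{itD}$ and $\varphi[M]=\varphi(D/M)$. These operators
commute with $W$ and satisfy $\|\varphi[M]\|\le\|\hat\varphi\|_{L^1}$.
The map $\varphi\mapsto\varphi[M]$ is linear and multiplicative, and
$\varphi(\cdot/c)[M]=\varphi[cM]$ for $c\ne0$. By dominated convergence,
$\varphi[M]\to\varphi(0)\Id$ strongly as $M\to\infty$. Moreover, for
$c,t\in\R$,
\begin{equation}\label{eq:bernstein}
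\bigl\|\bigl(W(t/M)-e^{ict}\Id\bigr)\varphi[M]\bigr\|
\le|t|\,\bigl\|\bigl((\xi-c)\varphi\bigr)^{\wedge}\bigr\|_{L^1}.
\end{equation}
Indeed, the operator on the left is attached to the function
\[
(e^{it\xi}-e^{ict})\varphi(\xi)
=i\int_0^te^{ic(t-s)}e^{is\xi}(\xi-c)\varphi(\xi)\,ds,
\]
and multiplication by $e^{is\xi}$ only translates the Fourier transform.

\begin{theorem}\label{thm:phase}
If $\Phi$ and $\Psi$ are admissible, then
\[
\|\cK^W_\Phi f-\cK^W_\Psi f\|_1
\le C\|\Phi-\Psi\|_\infty^{\gamma/2}\|f\|_\infty.
\]
\end{theorem}

\begin{proof}
We first construct subspaces on which \eqref{eq:narrow} holds. Fix
$\omega_0\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. For $q>1$, the
function $\omega(\xi)=\omega_0\bigl((\xi-1)/(q^2-1)\bigr)$ equals $1$ on
$[1,q^2]$, and by scaling
\[
\bigl\|\bigl((\xi-1)\omega\bigr)^{\wedge}\bigr\|_{L^1}
=(q^2-1)\bigl\|(\xi\omega_0)^{\wedge}\bigr\|_{L^1}.
\]
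Fix $q>1$ so that this is at most $\theta$. The subspace
$X_M=\ker(\omega[M]-\Id)$ is closed and $W$-invariant. By
\eqref{eq:bernstein} with $c=1$, the representation
$V_M(t)=W(t/M)|_{X_M}$ satisfies \eqref{eq:narrow}.

Next, take an even $\chi\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and
supported in $[-q,q]$. Then
$\chi(\xi/q)-\chi(\xi)=\psi(\xi)+\psi(-\xi)$ for a smooth $\psi$
supported in $[1,q^2]$. Since $\omega\psi=\psi$, the function $\psi[M]f$
takes values in $X_M$. Let $\|f\|_\infty\le1$.
Proposition~\ref{prop:curved}, applied in $X_M$, gives
\begin{equation}\label{eq:high}
\|\cK^W_\Phi\psi[M]f\|_1=\|\cK^{V_M}_{M\Phi}\psi[M]f\|_1
\le C|M|^{-\gamma}\qquad(|M|\ge1),
\end{equation}
and likewise for $\Psi$.

Put $\eta=\|\Phi-\Psi\|_\infty$. We may assume $0<\eta\le1$. With
$M_k=q^k\eta^{-1/2}$, we have the telescoping identity
\[
\chi[M_n]f=\chi[M_0]f+\sum_{k=0}^{n-1}\bigl(\psi[M_k]f+\psi[-M_k]f\bigr).
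\]
By \eqref{eq:bernstein} with $c=0$,
$\|(W(\Phi(x,y))-W(\Psi(x,y)))\chi[M_0]\|\le CM_0\eta$. Using this for
the first term and \eqref{eq:high} for the others, we get
\[
\bigl\|(\cK^W_\Phi-\cK^W_\Psi)\chi[M_n]f\bigr\|_1
\le CM_0\eta+C\sum_{k\ge0}M_k^{-\gamma}\le C\eta^{\gamma/2}.
\]
As $n\to\infty$, $\chi[M_n]f\to f$ pointwise and boundedly, and the
theorem follows by dominated convergence.
\end{proof}

\section{H\"older continuity of spherical averages}\label{sec:sphere}

\begin{theorem}\label{thm:sphere}
There is a constant $C$, depending only on $m$, such that for every
isometric representation $\sigma$ of $K$ on a Banach space $X$
satisfying \eqref{eq:B},
\[
\|T^\sigma_\delta-T^\sigma_0\|\le C|\delta|^{\gamma/2}
\qquad(\delta\in[-1,1]).
\]
\end{theorem}

\begin{proof}
Let $\rho_t$ be the rotation by the angle $t$ about $e_3$, and let
$\tau_x$ be the rotation about $e_2$ with $\tau_xe_1=(\cos x,0,\sin x)$.
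Then
\[
\langle\tau_y^{-1}\rho_t\tau_xe_1,e_1\rangle
=\cos x\cos y\cos t+\sin x\sin y.
\]
This equals $\delta$ when $t$ is
\[
\Phi_\delta(x,y)=\arccos\frac{\delta-\sin x\sin y}{\cos x\cos y}.
\]
This function is smooth in $(\delta,x,y)$ near the origin. Since
$\Phi_0(x,y)=\frac\pi2+\arcsin(\tan x\tan y)$, we have
$\partial_x\partial_y\Phi_0(0,0)=1$. Hence there are $r,B>0$, depending
only on $m$, such that for $|\delta|\le r$ the phase $\Phi_\delta$ is
admissible and $\|\Phi_\delta-\Phi_0\|_\infty\le B|\delta|$.

Let $\zeta\in X$ be a unit vector. Set $W(t)=\sigma(\rho_t)$ and
$f(x)=\sigma(\tau_x)P\zeta$. For $|\delta|\le r$, \eqref{eq:Tdelta} gives
\[
T^\sigma_\delta\zeta=P\sigma(\tau_y)^{-1}W(\Phi_\delta(x,y))f(x)
\qquad\text{for all }x,y\in[-r,r].
\]
Averaging in $x$, we find
\[
(T^\sigma_\delta-T^\sigma_0)\zeta
=P\sigma(\tau_y)^{-1}\bigl(\cK^W_{\Phi_\delta}f-\cK^W_{\Phi_0}f\bigr)(y).
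\]
Take norms, average in $y$, and apply Theorem~\ref{thm:phase}:
\[
\|(T^\sigma_\delta-T^\sigma_0)\zeta\|
\le\|\cK^W_{\Phi_\delta}f-\cK^W_{\Phi_0}f\|_1\le C|\delta|^{\gamma/2}.
\]
For $|\delta|>r$, the bound $\|T^\sigma_\delta-T^\sigma_0\|\le2$ is
enough.
\end{proof}

\begin{corollary}\label{cor:holder}
Let $E$ have type $p>1$ with constant $T$, and put
\[
m=\bigl\lceil(4T)^{p/(p-1)}\bigr\rceil,\qquad\alpha=\frac1{60(m+1)}.
\]
There is $C=C(p,T)$ such that, for $\delta\in[-1,1]$,
\[
\|(T_\delta-T_0)\otimes\Id_E\|_{L^2(S^2;E)\to L^2(S^2;E)}
\le\|T_\delta^{\lambda_E}-T_0^{\lambda_E}\|\le C|\delta|^\alpha.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:type}, Theorem~\ref{thm:sphere} applies to
$\sigma=\lambda_E$. The first inequality holds by restriction, as noted
after \eqref{eq:Tdelta}.
\end{proof}

\section{\texorpdfstring{Strong Banach property $(T)$}{Strong Banach property (T)}}
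\label{sec:strongT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:holder}, Theorem~\ref{thm:criterion} applies to
all $E\in\mathcal E$ with the same $C$ and $\alpha$, hence with the same
$t_0$. Let $g_n=\operatorname{diag}(e^n,1,e^{-n})$, and let $m_n$ be the
$K$-bi-invariant probability measure on $Kg_nK$. It is symmetric, because
$g_n^{-1}\in Kg_nK$.

Let $\ell$ be a length function. It is subadditive and bounded on compact
sets, so the Cartan decomposition gives $\ell\le a\ell_0+b$ for some
$a,b>0$. Take $t=t_0/a$. If $\sup_ge^{-t\ell(g)}\|\pi(g)\|<\infty$, then
$\sup_ge^{-t_0\ell_0(g)}\|\pi(g)\|<\infty$, and
Theorem~\ref{thm:criterion} shows that $\pi(m_n)$ converges in norm to a
projection onto the invariant vectors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
A lattice $\Gamma\subset\SL_3(\R)$ is finitely generated, and every
length function on it is bounded by a multiple of a word length
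$|\cdot|$. It therefore suffices to treat $\ell=|\cdot|$.

We use the following case of \cite[Theorem~1.5]{dlS19} (second
alternative, for the sphere $S^2$, applied to ordinary representations).
If \eqref{eq:goal} holds on $L^2(S^2;E)$ for some $C>0$ and
$\alpha\in(0,1/2]$, then there are $s,\beta>0$ and probability measures
$\mu_n$ on $\{g\in\Gamma:|g|\le n\}$ with the following property. For
each representation $\pi$ of $\Gamma$ on $E\in\mathcal E$ with
$\sup_ge^{-s|g|}\|\pi(g)\|<\infty$, there is a bounded operator $Q$ such
that
\[
\|\pi(\mu_n)-Q\|=O(e^{-\beta n}),\qquad
\pi(g)Q\pi(g')=Q\quad(g,g'\in\Gamma).
\]
The hypothesis holds by Corollary~\ref{cor:holder}. The operator $Q$
fixes the invariant vectors and takes its values among them, so it is a
projection onto them.

To obtain symmetric measures, let $\check\mu_n$ be the image of $\mu_n$
under inversion, and put $m_n=\mu_n*\check\mu_n$ and
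$t=\min\{s,\beta/2\}$. If $\sup_ge^{-t|g|}\|\pi(g)\|<\infty$, then
\[
\|\pi(m_n)-Q\|=\|(\pi(\mu_n)-Q)\pi(\check\mu_n)\|
=O(e^{(t-\beta)n})\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
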